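\documentclass[10pt,a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\title{A Mertens theorem for free loop spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}{Definition}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ol}{\overline}
\newcommand{\Om}{\Omega}
\newcommand{\len}{\operatorname{len}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\begin{abstract}
We bound the cyclic homology of a simply connected space with positive
weights from below by the Lambert series of its homotopy groups, with
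equality exactly for wedges of spheres. For rationally hyperbolic
complexes this gives an optimal lower bound of prime number type on the
equivariant Betti numbers of the free loop space, and a slightly weaker
bound holds without weights.
\end{abstract}

\maketitle

\section{Introduction}

The homology of the free loop space $LX$ of a simply connected manifold
$X$ has been the main source of closed geodesics since the work of
Gromoll and Meyer~\cite{GM}, and one would like to know how large it is.
Vigu\'e-Poirrier and Sullivan~\cite{VS} showed that its rational Betti
numbers are unbounded as soon as the cohomology of $X$ needs two
generators. Following Gromov~\cite{Gr}, Vigu\'e-Poirrier~\cite{Vi}
conjectured that they grow exponentially if $X$ is {\em rationally
hyperbolic}, i.e., if $\pi_*(X)\otimes\Q$ is infinite dimensional.

This conjecture was verified for several classes of spaces by
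Lambrechts~\cite{La1,La2} and by F\'elix, Halperin and
Thomas~\cite{FHT2}, among others. It was recently proved by Guo, Huang,
Liu and Liu~\cite{GHLL}: the sums of the first $K$ Betti numbers of $LX$
and of the based loop space $\Om X$ agree up to a factor $e^{o(K)}$.
For results modulo $p$ see Duan and Xie~\cite{DX}.

A factor $e^{o(K)}$ hides the most characteristic feature of closed
orbits. There are about $k$ times fewer cyclic words of length $k$ than
linear ones, and a closed negatively curved manifold has about
$e^{hT}/hT$ closed geodesics of length at most $T$ (Margulis~\cite{Ma}).
In this paper we prove a lower bound of this precision for loop space
homology. The appropriate group is the equivariant cohomology
$H^*_{S^1}(LX,x_0)$ relative to a constant loop. Cieliebak and
Volkov~\cite{CV} identified it, over the reals and via Chen's iterated
integrals, with the reduced Connes version of cyclic homology of the de
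Rham algebra of $X$. We set
$$
   b_k:=\dim H^k_{S^1}(LX,x_0;\Q),\qquad
   r_n:=\dim\pi_{n+1}(X)\otimes\Q,
$$
and we denote by $\rho$ the radius of convergence of the Poincar\'e
series of $\Om X$.

Suppose that $X$ has {\em positive weights}. This holds for all formal or
coformal spaces, in particular for compact K\"ahler manifolds, and for
smooth complex algebraic varieties. Our main result
(Theorem~\ref{thm:main}) is the inequality
\begin{equation}\label{eq:intro}
   \sum_{k\geq1}b_kt^k\ \geq\ \sum_{n\geq1}\frac{r_nt^n}{1-(-t)^n}
   \qquad\text{for }0<t<\rho,
\end{equation}
where equality holds if and only if $X$ is rationally a wedge of spheres.
If all homotopy groups lie in odd degrees, the right hand side counts one
prime orbit for each generator of $\pi_*(\Om X)\otimes\Q$, together with
all its iterates.

For a finite rationally hyperbolic complex with positive weights we
deduce (Theorem~\ref{thm:mertens}) that
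\begin{equation}\label{eq:intro2}
   \sum_{k\leq K}b_k\rho^k\ \geq\ \log K-O(1),\qquad\text{hence}\qquad
   \limsup_{k\to\infty}\frac{b_k}{\rho^{-k}/k}\geq1.
\end{equation}
This is the lower half of an analogue of Mertens' theorem on primes; for
the version for hyperbolic flows see Sharp~\cite{Sh}. Wedges of spheres
and certain closed manifolds attain the bound, including the constant $1$
(Section~\ref{sec:examples}). For an arbitrary finite rationally
hyperbolic complex we obtain a multiple of $\sqrt{\log K}$ in place of
$\log K$ (Theorem~\ref{thm:general}). Both estimates carry over to the
prime closed geodesics of a bumpy metric (Corollary~\ref{cor:geo}).

Two limitations should be noted. We do not know
whether~\eqref{eq:intro} and~\eqref{eq:intro2} hold without weights.
Moreover, our bounds are averages over the degrees, so they do not contain
the estimate of~\cite{GHLL} for every $K$. We make no use of that
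estimate.

Formulas resembling~\eqref{eq:intro} are known for the {\em Euler
characteristic} of cyclic homology of a graded algebra (Igusa~\cite{Ig},
see also L\"ofwall~\cite{Lo}). They are subject to cancellation, and the
point of~\eqref{eq:intro} is that it counts Betti numbers without signs.
The proof uses the contraction $\iota$ with the Euler derivation. It is
classical that $\iota$ is a contracting homotopy for the Connes operator
(Goodwillie~\cite{Go}; see~\cite{KNWY} for spaces with positive weights).
We exploit that $\iota$, unlike the Connes operator, is linear over the
minimal model of $X$. This turns each Hodge summand of cyclic homology
into the cohomology of a minimal module, whose generators we can count.
\medskip

The result also has a meaning in {\em string topology}. It is argued
in~\cite{CV} that the involutive Lie bialgebra of Chas and
Sullivan~\cite{CS} naturally lives on $H_*^{S^1}(LX,x_0)$. The obvious map
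from the homotopy Lie algebra $\pi_*(\Om X)\otimes\Q$ to this space kills
all brackets. Nevertheless, for $X$ with positive weights,
\eqref{eq:intro} shows that the string Lie bialgebra is essentially at
least as large as the homotopy Lie algebra.

\section{Cyclic homology of minimal models}

In this section we express the Hodge summands of cyclic homology in terms
of minimal modules and prove the main inequality. All cohomology has
rational coefficients, and $X$ is a simply connected space whose
cohomology is finite dimensional in each degree. For background on
minimal models we refer to~\cite{FHT}.

\subsection{Minimal modules}

For a graded vector space $Y$ we write $Y(t):=\sum_n\dim Y^n\,t^n$. For
power series, $f\preceq g$ means that $g-f$ has nonnegative coefficients,
and $f_{\leq K}$ denotes the part of $f$ of degree at most $K$.

Let $A=(\wedge V,d)$ be the minimal Sullivan model of $X$, so that $V$
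lives in degrees $\geq2$ and $dV\subset\wedge^{\geq2}V$. Let $\ol V$ be a
copy of $V$ with $|\bar v|=|v|-1$. Then $\dim\ol V^n=r_n$, and
$W:=\wedge\ol V$ is the cohomology of $\Om X$. We put
$$
   P(t):=W(t)=\sum_{i\geq0}p_it^i,\qquad S_j(t):=(\wedge^j\ol V)(t),\qquad
   \Lambda(t):=\sum_{n\geq1}\frac{r_nt^n}{1-(-t)^n},
$$
and we call $\Lambda$ the {\em Lambert series} of $X$. Differentiating
$$
   \sum_jx^jS_j(t)=\prod_{n\text{ odd}}(1+xt^n)^{r_n}
   \prod_{n\text{ even}}(1-xt^n)^{-r_n}
$$
at $x=1$ gives
\begin{equation}\label{eq:lambert}
   \sum_{j\geq1}jS_j=\Lambda P.
\end{equation}

\begin{definition}
A {\em minimal module} with generators $Y$ is a dg $A$-module
$(A\otimes Y,\delta)$ such that $Y$ lives in nonnegative degrees, is
finite dimensional in each degree, and satisfies
$\delta Y\subset A^+\otimes Y$.
\end{definition}

Since $A^+$ lives in degrees $\geq2$, we have
$\delta Y^n\subset A\otimes Y^{<n}$. So a minimal module is semifree, and
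tensoring with it over $A$ preserves quasi-isomorphisms. The model of the
path fibration is a minimal module $F=A\otimes W$ with $H(F)=\Q$. We will
use the following standard estimates.

\begin{lemma}\label{lem:serre}
Every minimal module $M=A\otimes Y$ satisfies
$$
   \text{\rm(a)}\ \ Y(t)\preceq H(M)(t)\,P(t),\qquad
   \text{\rm(b)}\ \ H(M)(t)\preceq H(A)(t)\,Y(t).
$$
\end{lemma}

\begin{proof}
The augmentation $F\to\Q$ induces a quasi-isomorphism from
$M\otimes_AF=M\otimes W$ to $M\otimes_A\Q=Y$, and the differential on $Y$
is zero. The subcomplexes $M\otimes W^{\leq i}$ form a filtration which
is finite in each degree and has quotients $M\otimes W^i$. So there is a
spectral sequence
\begin{equation}\label{eq:ss}
   H(M)\otimes W\Longrightarrow Y,
\end{equation}
which proves (a). For (b), filter $M$ by the subcomplexes
$A\otimes Y^{\leq i}$.
\end{proof}

\subsection{From spaces to mixed complexes}

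On the algebra $C:=\wedge V\otimes\wedge\ol V$, define a derivation $B$ of
degree $-1$ and extend the derivation $d$ by
$$
   Bv:=\bar v,\qquad B\bar v:=0,\qquad d\bar v:=-B(dv).
$$
Then $d^2=B^2=dB+Bd=0$, so $(C,d,B)$ is a mixed complex. Let $\ol C$ be
its part of positive degree, and let $u$ be a variable of degree $2$.

\begin{theorem}[Vigu\'e-Poirrier, Sullivan and Burghelea~\cite{VS,VB}]
\label{thm:model}
There are isomorphisms $H^*(LX,x_0)\cong H(\ol C,d)$ and
$H^*_{S^1}(LX,x_0)\cong H(\ol C[u],d+uB)$.
\end{theorem}

We write $Z(t):=\sum_kb_kt^k$ for the Poincar\'e series of the second
group.

{\bf The Hodge decomposition. }
We have $C=\bigoplus_{p\geq0}C_p$ with $C_p:=A\otimes\wedge^p\ol V$. The
differential $d$ preserves $C_p$, while $B$ maps $C_p$ to $C_{p+1}$.
Minimality of $A$ gives $d\ol V\subset A^+\otimes\ol V$, so $(C_p,d)$ is a
minimal module with generators $\wedge^p\ol V$. By
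Lemma~\ref{lem:serre}(a),
\begin{equation}\label{eq:hodge}
   S_p(t)\preceq H(C_p,d)(t)\,P(t).
\end{equation}

\subsection{From weights to minimal modules}

\begin{definition}
The space $X$ has {\em positive weights} (see~\cite{BD}) if $V$ can be
chosen with a second grading $V=\bigoplus_{w\geq1}V_w$ whose
multiplicative extension to $A$ is preserved by $d$.
\end{definition}

\begin{example}\label{ex:weights}
A formal space has positive weights: in the bigraded model of Halperin and
Stasheff~\cite{HS}, take the sum of the two degrees. If $X$ is coformal,
i.e.\ if $dV\subset\wedge^2V$ for some minimal model, we can take
$w(v)=|v|-1$. For smooth complex algebraic varieties, positive weights
come from mixed Hodge theory (Morgan~\cite{Mo}).
\end{example}

Suppose for the rest of this section that $X$ has positive weights, and
give $\bar v$ the weight of $v$. Let $E$ be the derivation of $C$ which
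multiplies each element by its weight. It is invertible on $\ol C$. Define
a derivation $\iota$ of degree $+1$ by
$$
   \iota v:=0,\qquad \iota\bar v:=Ev.
$$
It maps $C_p$ to $C_{p-1}$, and $d,B,\iota$ all commute with $E$.

\begin{lemma}\label{lem:cartan}
We have $\iota^2=0$, $\ B\iota+\iota B=E$ and $\ d\iota+\iota d=0$.
\end{lemma}

\begin{proof}
These are identities between derivations, so it suffices to check them on
generators. The first two are immediate. The second one shows that
$\iota B=E$ on $A$, so
$$
   (d\iota+\iota d)\bar v=dEv-\iota B(dv)=dEv-Edv=0.
$$
Finally, $(d\iota+\iota d)v=0$ because $\iota$ vanishes on $A$.
\end{proof}

Set $N_j:=\iota(C_{j+1})\subset C_j$ for $j\geq0$, and
$N:=\bigoplus_jN_j$. In particular, $N_0=A^+$.

\begin{lemma}\label{lem:split}
We have $\ol C=N\oplus BN$ as complexes with respect to $d$, and the maps
$B:N_j\to BN_j$ and $\iota:BN_j\to N_j$ are bijective. Moreover,
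$$
   H^*_{S^1}(LX,x_0)\cong\bigoplus_{p\geq1}H(BN_{p-1},d).
$$
\end{lemma}

\begin{proof}
Both summands are preserved by $d$, which anticommutes with $\iota$ and
$B$. They span $\ol C$ because $x=\iota BE^{-1}x+B\iota E^{-1}x$ for
$x\in\ol C$. For $y\in N$ we have $\iota y=0$ and thus $\iota By=Ey$. This
gives the two bijections, and it shows that $N\cap BN=0$. Now the complex
$(\ol C[u],d+uB)$ is the direct sum of $(BN,d)$ and
$N[u]\oplus u\,BN[u]$. The latter is the cone of the isomorphism $uB$, so
it is acyclic. We conclude by Theorem~\ref{thm:model}.
\end{proof}

We call $H(BN_{p-1},d)$ the {\em $p$-th Hodge summand} and denote its
Poincar\'e series by $Z_p$, so that $Z=\sum_{p\geq1}Z_p$.

{\bf Truncated Koszul complexes. }
By Lemma~\ref{lem:cartan}, $d+\iota$ is a differential on $C$. It
restricts to $d$ on $A$ and preserves $C_{<p}:=\bigoplus_{j<p}C_j$. So for
each $p\geq0$ we obtain a dg $A$-module
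$$
   M_p:=(C/C_{<p},\,d+\iota).
$$

\begin{proposition}\label{prop:koszul}
The module $M_p$ is minimal with generators $\wedge^{\geq p}\ol V$. Its
cohomology is $\Q$ for $p=0$, and it is the $p$-th Hodge summand for
$p\geq1$.
\end{proposition}

\begin{proof}
Both $d$ and $\iota$ send $\wedge\ol V$ into $A^+\otimes\wedge\ol V$, which
proves minimality. For each $j\geq0$, the space $N_j\oplus BN_j$ is a
subcomplex of $(C,d+\iota)$. It is the cone of the isomorphism
$\iota:BN_j\to N_j$, and therefore acyclic. Since $N_j\subset C_j$ and
$BN_j\subset C_{j+1}$, Lemma~\ref{lem:split} gives direct sums of
complexes
$$
   M_0=\Q\oplus\bigoplus_{j\geq0}(N_j\oplus BN_j),\qquad
   M_p=BN_{p-1}\oplus\bigoplus_{j\geq p}(N_j\oplus BN_j)\quad(p\geq1).
$$
On the summand $BN_{p-1}$ of $M_p$ the differential is $d$, because
$\iota$ sends this summand into $C_{<p}$.
\end{proof}

In particular, we may take $F=M_0$. With this choice the spectral
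sequence~\eqref{eq:ss} for $M=M_p$ preserves weights.

\subsection{The Lambert series inequality}

We can now prove our main result.

\begin{theorem}\label{thm:main}
Let $X$ be simply connected, of finite type, and with positive weights.
Then
\begin{equation}\label{eq:main}
   \sum_{j\geq p}S_j\preceq Z_pP\quad\text{for all }p\geq1,
   \qquad\text{and}\qquad \Lambda P\preceq ZP.
\end{equation}
In particular, $Z(t)\geq\Lambda(t)$ for $0<t<\rho$. Moreover, the
following are equivalent, where {\rm(ii)} is omitted if $\rho=0$:
\begin{itemize}
\item[(i)] $Z=\Lambda$ as power series;
\item[(ii)] $Z(t)=\Lambda(t)$ for some $t\in(0,\rho)$;
\item[(iii)] $X$ has the rational homotopy type of a wedge of spheres.
\end{itemize}
\end{theorem}

\begin{proof}
The first inequality is Lemma~\ref{lem:serre}(a) for the module $M_p$, in
view of Proposition~\ref{prop:koszul}. Summing over $p$ and
using~\eqref{eq:lambert} gives the second one. For $0<t<\rho$ we may
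evaluate it at $t$ and divide by $P(t)$. As $ZP-\Lambda P$ has nonnegative
coefficients, (i) and (ii) are equivalent.

Suppose that (i) holds. Then all the inequalities~\eqref{eq:main} are
equalities, and for $p=1$ this says $P-1=Z_1P$. Since $BN_0$ is $A^+$ with
degrees lowered by one, $Z_1$ is the Poincar\'e series of the desuspension
$Y$ of the reduced homology of $X$. Thus $P=1/(1-Y(t))$. Now the minimal
Quillen model of $X$ is a free Lie algebra on $Y$, and the homology of its
enveloping algebra $(T(Y),\partial)$ is $H_*(\Om X)$. So $T(Y)$ has the
same Poincar\'e series as its homology. Hence $\partial=0$, which is
(iii).

Suppose that (iii) holds. Then $A$ is the Chevalley--Eilenberg cochain
algebra of a free Lie algebra, and we use the weights $w(v)=|v|-1$; the
series $Z$ and $\Lambda$ do not depend on this choice. Consider on $C$ the
grading
$$
   e:=\text{degree}-\text{weight},
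$$
which counts the factors from $V$. The cohomology of a free Lie algebra
lives in $e\in\{0,1\}$, and $W$ lives in $e=0$. By the filtration in the
proof of Lemma~\ref{lem:serre}(b), $H(\ol C,d)=H(N)\oplus H(BN)$ lives in
$e\in\{0,1\}$. The isomorphism $B:H(N)\to H(BN)$ lowers $e$ by one, so
$H(BN)$ lives in $e=0$. Therefore $H(M_p)\otimes W$ lives in $e=0$. The
differentials of~\eqref{eq:ss} raise $e$ by one, so they vanish. Hence all
the inequalities~\eqref{eq:main} are equalities, which gives (i).
\end{proof}

\section{Growth of Betti numbers}

In this section we convert the inequalities~\eqref{eq:hodge}
and~\eqref{eq:main} into bounds for Betti numbers. Throughout, $X$ is a
finite simply connected rationally hyperbolic complex. Then $0<\rho<1$,
see~\cite[\S33]{FHT}. We set
$$
   h_a:=\dim H^a(X),\qquad c_X:=\sum_{a\geq2}(a-1)h_a,\qquad
   D(t):=\frac{tP'(t)}{P(t)}.
$$

\subsection{The based loop space}

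We first show that $P$ grows at least like a simple pole at $\rho$.
Divergence at $\rho$ is a familiar property of such series, cf.\
Anick~\cite{An}. The argument is the usual one with syzygies.

\begin{proposition}\label{prop:pole}
We have $D(t)\leq c_XP(t)$ for $0<t<\rho$. Moreover, $P(t)$ and $D(t)$
tend to $\infty$ as $t\to\rho$.
\end{proposition}

\begin{proof}
For $m\geq1$ consider the submodule $F_m:=A\otimes W^{<m}$ of $F$, and let
$g_m$ be the Poincar\'e series of $H(F/F_m)$. The quotient $F/F_m$ is a
minimal module with generators $W^{\geq m}$, so
Lemma~\ref{lem:serre}(a) gives
\begin{equation}\label{eq:tail}
   \sum_{i\geq m}p_it^i\preceq g_m(t)P(t).
\end{equation}
The group $H^j(F/F_m)$ vanishes for $j<m$. For $j\geq m$ it is isomorphic
to $H^{j+1}(F_m)$, because $H(F)=\Q$. By Lemma~\ref{lem:serre}(b),
$$
   g_m(t)\preceq\sum_{i<m\leq i+a-1}p_ih_at^{i+a-1},
$$
where the sum runs over pairs $(i,a)$. In particular, $g_m$ is a
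polynomial. A pair $(i,a)$ with $a\geq2$ occurs for exactly $a-1$ values
of $m$, and the other pairs do not occur. Therefore
\begin{equation}\label{eq:gsum}
   \sum_{m\geq1}g_m(t)\leq c_XP(t)\qquad\text{for }0<t\leq\rho.
\end{equation}
Summing~\eqref{eq:tail} over $m$ now gives $tP'(t)\leq c_XP(t)^2$, which
is the first assertion.

Suppose that $P(\rho)<\infty$. By~\eqref{eq:gsum} there is an $m$ with
$g_m(\rho)<1$, and thus $g_m(s)<1$ for some $s>\rho$.
By~\eqref{eq:tail},
$$
   P_{\leq n}(s)\leq P_{\leq m-1}(s)+g_m(s)P_{\leq n}(s)
   \qquad\text{for all }n.
$$
So $P(s)<\infty$, which is a contradiction. Hence $P(t)\to\infty$. The
function $D$ is increasing, being the derivative of the convex function
$\tau\mapsto\log P(e^\tau)$. It must therefore tend to $\infty$ as well.
\end{proof}

\subsection{Random monomials}

Choose a homogeneous basis $\{y\}$ of $\ol V$. For $0<s<\rho$ we give the
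monomial $\prod_yy^{m_y}\in W$ the probability $s^{\deg}/P(s)$, where
$$
   \deg:=\sum_y|y|\,m_y,\qquad \len:=\sum_ym_y.
$$
By the product formula for $P$, the exponents $m_y$ are independent. They
are geometric for $|y|$ even and Bernoulli for $|y|$ odd. With
$x=s^{|y|}$ and $\sigma=(-1)^{|y|}$ we have
$$
   \E_s\,m_y=\frac{x}{1-\sigma x},\qquad
   \Var_s m_y=\frac{x}{(1-\sigma x)^2}\leq\frac{\E_s\,m_y}{1-\rho}.
$$
It follows that
\begin{equation}\label{eq:moments}
\begin{gathered}
   \E_s\len=\Lambda(s),\qquad \E_s\deg=D(s),\\
   \Var_s\len\leq\frac{\Lambda(s)}{1-\rho},\qquad
   \Cov_s(\len,\deg)\leq\frac{D(s)}{1-\rho}.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:s}
For each $K\geq1$ there exists $s\in(0,\rho)$ with
$$
   D(s)=K/4\qquad\text{and}\qquad
   \Lambda(s)\geq\log K-\log(4c_X)-P(\rho^2).
$$
\end{lemma}

\begin{proof}
The function $D$ is continuous with $D(0)=0$. By
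Proposition~\ref{prop:pole} there is an $s$ with $D(s)=K/4$, and it
satisfies $P(s)\geq K/4c_X$. For $0<x<1$ we have
$$
   \frac{x}{1-x}\geq-\log(1-x),\qquad \frac{x}{1+x}\geq\log(1+x)-x^2.
$$
Hence $\Lambda(s)\geq\log P(s)-\sum_nr_ns^{2n}\geq\log P(s)-P(\rho^2)$.
Here $P(\rho^2)$ is finite because $\rho<1$.
\end{proof}

We abbreviate
$$
   \kappa_X:=\log(4c_X)+P(\rho^2)+\frac1{3(1-\rho)}.
$$

\subsection{Spaces with positive weights}

\begin{theorem}\label{thm:mertens}
Let $X$ be a finite simply connected rationally hyperbolic complex with
positive weights. Then for all $K\geq1$,
$$
   \sum_{k\leq K}b_k\rho^k\geq\log K-\kappa_X.
$$
In particular, $\limsup_kk\,b_k\rho^k\geq1$. Moreover, each Hodge summand
satisfies $Z_p(\rho)\geq1$.
\end{theorem}

\begin{proof}
Take $s$ from Lemma~\ref{lem:s} and consider the random variable
$f:=(K-\deg)_+$. In the inequality $\sum_jjS_j\preceq ZP$ of
Theorem~\ref{thm:main}, multiply the coefficient of $t^n$ by
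$(K-n)_+s^n$ and sum over $n$. This gives
$$
   P(s)\,\E_s(\len\cdot f)\leq\sum_{k,i}b_kp_i(K-k-i)_+s^{k+i}
   \leq Z_{\leq K}(s)\,P(s)\,\E_sf.
$$
Since $\E_sf\geq K-D(s)=3K/4$ is positive, we obtain
$$
   Z_{\leq K}(\rho)\geq Z_{\leq K}(s)\geq
   \Lambda(s)+\frac{\Cov_s(\len,f)}{\E_sf}.
$$
Now $f=\max(\deg,K)-\deg$. By Harris' inequality~\cite{Ha}, two square
integrable nondecreasing functions of independent real random variables
have nonnegative covariance. We apply this to $\len$ and $\max(\deg,K)$.
Together with~\eqref{eq:moments} it yields
$$
   \Cov_s(\len,f)\geq-\Cov_s(\len,\deg)\geq-\frac{K}{4(1-\rho)}.
$$
So $Z_{\leq K}(\rho)\geq\Lambda(s)-1/(3(1-\rho))$, and the first assertion
follows from Lemma~\ref{lem:s}. The second one follows by comparison with
the harmonic series.

For the last one, \eqref{eq:main} gives
$Z_p(\rho)\geq\Prob_s(\len\geq p)$ for all $s<\rho$. As $s\to\rho$ we have
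$\Lambda(s)\to\infty$, so this probability tends to $1$
by~\eqref{eq:moments} and Chebyshev's inequality.
\end{proof}

\subsection{Spaces without weights}

In general only the inequality~\eqref{eq:hodge} is available. It bounds a
Hodge summand by the probability that $\len=p$ rather than $\len\geq p$,
and this costs a square root.

\begin{theorem}\label{thm:general}
Let $X$ be any finite simply connected rationally hyperbolic complex. Then
for all $K$ with $\log K\geq\kappa_X$,
$$
   \sum_{k\leq K}b_k\rho^k\geq
   \frac18\sqrt{(1-\rho)(\log K-\kappa_X)}-\frac14.
$$
In particular, $Z(\rho)=\infty$, and there is a $c>0$ such that
$b_k\geq c\,\rho^{-k}/(k\sqrt{\log k})$ for infinitely many $k$.
\end{theorem}

\begin{proof}
Take $s$ from Lemma~\ref{lem:s}, and set
$$
   \mu:=\frac4{1-\rho},\qquad J:=\Bigl\lfloor\sqrt{\Lambda(s)/\mu}\Bigr\rfloor.
$$
For $i=1,\dots,J$ choose $s_i\in(0,s]$ with $\Lambda(s_i)=\mu i^2$, and
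let $I_i$ be the set of integers $p$ with $|p-\mu i^2|<\mu i$. These sets
are disjoint and consist of positive integers. By~\eqref{eq:moments} and
the inequalities of Chebyshev and Markov,
$$
   \Prob_{s_i}(\len\notin I_i)\leq\frac{1}{(1-\rho)\mu}=\frac14,\qquad
   \Prob_{s_i}(\deg>K)\leq\frac{D(s_i)}K\leq\frac14.
$$
We sum~\eqref{eq:hodge} over $p\in I_i$, truncate at degree $K$, and
evaluate at $s_i$. The result is
$$
   \sum_{p\in I_i}H(C_p,d)_{\leq K}(\rho)\geq
   \Prob_{s_i}(\len\in I_i,\ \deg\leq K)\geq\frac12.
$$
Summing over $i$ gives $\sum_{k\leq K}\dim H^k(LX,x_0)\rho^k\geq J/2$. By
the Gysin sequence, $\dim H^k(LX,x_0)\leq b_k+b_{k-1}$. Hence
$\sum_{k\leq K}b_k\rho^k\geq J/4$, and the inequality follows from
Lemma~\ref{lem:s}. The last assertion follows because the partial sums of
$\sum_{k\geq2}1/(k\sqrt{\log k})$ are $O(\sqrt{\log K})$.
\end{proof}

\subsection{Computations for wedges and connected sums}\label{sec:examples}

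The following examples show that Theorem~\ref{thm:mertens} is optimal up
to the additive constant. In both we use that $\Lambda-\log P$ extends
holomorphically to $|t|<\sqrt\rho$, its $n$-th term being
$O(r_n|t|^{2n})$.

\begin{example}[wedges of spheres]
Let $X$ be a finite wedge of at least two spheres of dimensions $n_i+1$
with $n_i\geq1$. Then $Z=\Lambda$ by Theorem~\ref{thm:main}, and
$P=1/(1-\sum_it^{n_i})$. Let $q$ be the greatest common divisor of the
$n_i$. The zeroes of $1/P$ in the disc $|t|\leq\rho$ are the simple zeroes
$\rho\zeta$ with $\zeta^q=1$. So up to an exponentially small error,
$b_k\rho^k$ equals $q/k$ if $q$ divides $k$, and zero otherwise. Thus
\begin{equation}\label{eq:sharp}
   \sum_{k\leq K}b_k\rho^k=\log K+O(1).
\end{equation}
\end{example}

\begin{example}[connected sums]
Let $X$ be the connected sum of $g\geq2$ copies of $S^n\times S^n$, with
$n\geq3$ odd. This manifold is coformal, and
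$$
   P=\frac1{1-2gt^{n-1}+t^{2n-2}}.
$$
Its homotopy Lie algebra $\mathfrak g$ satisfies Poincar\'e duality in
dimension two, and the centre of $U\mathfrak g=H_*(\Om X)$ is $\Q$,
see~\cite{BB}. We use the weights and the grading $e$ from the proof of
Theorem~\ref{thm:main}. Then $(C,d)$ is the Chevalley--Eilenberg complex
of $\mathfrak g$ with coefficients in the dual of the adjoint module
$U\mathfrak g$. Its cohomology vanishes for $e>2$. For $e=2$ it is dual to
the centre, so it is spanned by the fundamental class. Hence $H(BN)$ lives
in $e=0$, except for one class with $e=1$, of degree $2n-1$ and weight
$2n-2$. Taking Euler characteristics in each weight in~\eqref{eq:ss} and
summing over $p$, we find
$$
   Z=\Lambda+t^{2n-2}+t^{2n-1}.
$$
As in the previous example, this implies~\eqref{eq:sharp}.
\end{example}

\section{Closed geodesics}

In this section $X$ is a closed simply connected $n$-manifold with a
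Finsler metric which is {\em bumpy}, i.e., all of whose closed geodesics
are nondegenerate. Closed geodesics are oriented and counted up to
rotation of the parameter. We use three facts from~\cite{Bo,Ra}. First,
the dimension of $H^k_{S^1}(LX,X)$ is at most the number of closed
geodesics of index $k$. Second, $\ind\gamma^m\geq\ind\gamma$. Third, the
mean index $\alpha_\gamma$ satisfies
\begin{equation}\label{eq:index}
   |\ind\gamma^m-m\alpha_\gamma|\leq n-1\qquad\text{for all }m\geq1.
\end{equation}

\begin{corollary}\label{cor:geo}
Let $X$ be rationally hyperbolic, and let $\nu_k$ be the number of prime
closed geodesics of index $k$ of a bumpy metric on $X$. Then
$$
   \liminf_{K\to\infty}\frac1{\sqrt{\log K}}\sum_{k\leq K}\nu_k\rho^k
   \geq\frac{\sqrt{1-\rho}}8.
$$
If $X$ has positive weights, then
$$
   \liminf_{K\to\infty}\frac1{\log K}\sum_{k\leq K}\nu_k\rho^k\geq1.
$$
\end{corollary}

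\begin{proof}
We may assume that every $\nu_k$ is finite. The exact sequence of the
triple $(LX,X,x_0)$ gives $b_k\leq\dim H^k_{S^1}(LX,X)+\dim H^*(X)$.
Therefore
\begin{equation}\label{eq:morse}
   \sum_{k\leq K}b_k\rho^k\leq O(1)+
   \sum_{\substack{\gamma\text{ prime}\\ \ind\gamma\leq K}}\ \
   \sum_{\substack{m\geq1\\ \ind\gamma^m\geq n}}\rho^{\ind\gamma^m},
\end{equation}
where the degrees $k<n$ have been absorbed in the constant.
By~\eqref{eq:index}, the inner sum is empty if $\alpha_\gamma=0$, and it
converges if $\alpha_\gamma>0$. If $\ind\gamma=i\geq n$,
then~\eqref{eq:index} gives $\ind\gamma^m\geq m(i-n+1)-(n-1)$, so the
inner sum is at most
$$
   \rho^i+\frac{\rho^{2i-3(n-1)}}{1-\rho}.
$$
Given $\varepsilon>0$, this is at most $(1+\varepsilon)\rho^i$ for all but
finitely many prime geodesics. So the right hand side of~\eqref{eq:morse}
is at most $(1+\varepsilon)\sum_{k\leq K}\nu_k\rho^k$ plus a constant
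independent of $K$. The assertions now follow from
Theorems~\ref{thm:general} and~\ref{thm:mertens}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} D.~Anick, {\em The smallest singularity of a Hilbert series},
Math. Scand. 51 (1982).

\bibitem{BB} A.~Berglund and K.~B\"orjeson, {\em Free loop space homology
of highly connected manifolds}, Forum Math. 29 (2017).

\bibitem{BD} R.~Body and R.~Douglas, {\em Unique factorization of rational
homotopy types}, Pacific J. Math. 90 (1980).

\bibitem{Bo} R.~Bott, {\em On the iteration of closed geodesics and the
Sturm intersection theory}, Comm. Pure Appl. Math. 9 (1956).

\bibitem{CS} M.~Chas and D.~Sullivan, {\em Closed string operators in
topology leading to Lie bialgebras and higher string algebra}, in: The
legacy of Niels Henrik Abel, Springer, 2004.

\bibitem{CV} K.~Cieliebak and E.~Volkov, {\em Eight flavours of cyclic
homology}, arXiv:2003.02528.

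\bibitem{DX} H.~Duan and D.~Xie, {\em Closed geodesics and the growth of
free loop homology}, arXiv:2612.43137.

\bibitem{FHT} Y.~F\'elix, S.~Halperin and J.-C.~Thomas, {\em Rational
homotopy theory}, Graduate Texts in Mathematics 205, Springer, 2001.

\bibitem{FHT2} Y.~F\'elix, S.~Halperin and J.-C.~Thomas, {\em On the
growth of the homology of a free loop space}, Pure Appl. Math. Q. 9
(2013).

\bibitem{Go} T.~Goodwillie, {\em Cyclic homology, derivations, and the
free loopspace}, Topology 24 (1985).

\bibitem{GM} D.~Gromoll and W.~Meyer, {\em Periodic geodesics on compact
Riemannian manifolds}, J. Differential Geom. 3 (1969).

\bibitem{Gr} M.~Gromov, {\em Homotopical effects of dilatation},
J. Differential Geom. 13 (1978).

\bibitem{GHLL} Guo, Huang, J.~Liu and Y.~Liu, preprint (2026), Theorem~A,
as quoted in~\cite[Section~1.1]{DX}. Cf.\ {\em Exponential growth in the
homology of free loop spaces}, arXiv:2612.37517.

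\bibitem{HS} S.~Halperin and J.~Stasheff, {\em Obstructions to homotopy
equivalences}, Adv. Math. 32 (1979).

\bibitem{Ha} T.~E.~Harris, {\em A lower bound for the critical probability
in a certain percolation process}, Proc. Cambridge Philos. Soc. 56 (1960).

\bibitem{Ig} K.~Igusa, {\em Cyclic homology and the determinant of the
Cartan matrix}, J. Pure Appl. Algebra 83 (1992).

\bibitem{KNWY} K.~Kuribayashi, T.~Naito, S.~Wakatsuki and T.~Yamaguchi,
{\em A reduction of the string bracket to the loop product}, Algebr. Geom.
Topol. 24 (2024).

\bibitem{La1} P.~Lambrechts, {\em On the Betti numbers of the free loop
space of a coformal space}, J. Pure Appl. Algebra 161 (2001).

\bibitem{La2} P.~Lambrechts, {\em The Betti numbers of the free loop space
of a connected sum}, J. London Math. Soc. 64 (2001).

\bibitem{Lo} C.~L\"ofwall, {\em Cyclic homology of algebras of global
dimension at most two}, arXiv:1711.03644.

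\bibitem{Ma} G.~A.~Margulis, {\em Applications of ergodic theory to the
investigation of manifolds of negative curvature}, Funct. Anal. Appl. 3
(1969).

\bibitem{Mo} J.~Morgan, {\em The algebraic topology of smooth algebraic
varieties}, Publ. Math. IH\'ES 48 (1978).

\bibitem{Ra} H.-B.~Rademacher, {\em Morse-Theorie und geschlossene
Geod\"atische}, Bonner Math. Schriften 229, 1992.

\bibitem{Sh} R.~Sharp, {\em An analogue of Mertens' theorem for closed
orbits of Axiom A flows}, Bol. Soc. Brasil. Mat. 21 (1991).

\bibitem{Vi} M.~Vigu\'e-Poirrier, {\em Homotopie rationnelle et croissance
du nombre de g\'eod\'esiques ferm\'ees}, Ann. Sci. \'Ecole Norm. Sup. 17
(1984).

\bibitem{VB} M.~Vigu\'e-Poirrier and D.~Burghelea, {\em A model for cyclic
homology and algebraic $K$-theory of $1$-connected topological spaces},
J. Differential Geom. 22 (1985).

\bibitem{VS} M.~Vigu\'e-Poirrier and D.~Sullivan, {\em The homology theory
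of the closed geodesic problem}, J. Differential Geom. 11 (1976).

\end{thebibliography}

\end{document}
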